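\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\slaz}{\setminus\{0\}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Projective Finsler metrizability is not a Borel property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every dimension $n\ge 3$, the sprays whose unparameterized geodesics are those of a smooth Finsler metric form a complete analytic set. This set is not Borel, so no countable list of differential or integral conditions on a spray characterizes projective metrizability. More precisely, every Suslin subset of $[0,1]$ is the set of metrizable members of a real-analytic family of reversible sprays on the $n$-torus. Each member admits metrics of class $C^m$ for all finite $m$, and none admits a real-analytic metric. We also consider the problem near a single direction. There we show that the existence of a strongly convex Lagrangian contains the local solvability problem for arbitrary linear systems of partial differential equations.
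\end{abstract}

\maketitle

\section{Introduction}

Consider a spray on an $n$-dimensional manifold $M$, that is, a system
\begin{equation}\label{sode}
\ddot X^i=f^i(X,\dot X),\qquad i=1,\dots,n,
\end{equation}
whose right-hand side is positively $2$-homogeneous in the velocities. The projective metrizability problem asks when the solutions of \eqref{sode} are, up to an orientation preserving reparameterization, the geodesics of a Finsler metric. It is the homogeneous form of the inverse problem of the calculus of variations. For $f=0$, finding all such metrics is the smooth case of Hilbert's fourth problem \cite{pogorelov}.

Several necessary and sufficient conditions are known. Rapcs\'ak \cite{rapcsak} gave equations for the metric. Bucataru and Dahl \cite{bd} expressed the Helmholtz conditions through a semi-basic $1$-form $\theta$, and showed that in the projective case they reduce to $d_J\theta=0$ and $d_h\theta=0$. Crampin, Mestdag and Saunders \cite{cms} gave conditions on a multiplier, including positivity and strong convexity on whole tangent spaces. Each of these results replaces the unknown metric by another unknown object. What one would like is a criterion that involves the spray alone.

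Such criteria exist in special cases. Douglas \cite{douglas} analysed the local problem for two time-dependent equations, which corresponds to $n=3$ and to metrics defined near one direction. For higher dimensions see Anderson and Thompson \cite{at}, Grifone and Muzsnay \cite{gm}, and the recent account \cite{pmm}. \'Alvarez Paiva and Berck \cite{apb} proved that a reversible spray on a surface is always locally projectively metrizable. Isotropic sprays are treated by Crampin \cite{crampin} and by Bucataru and Muzsnay \cite{bm}, and first steps in the non-isotropic case were taken by Milkovszki and Muzsnay \cite{mm}. For $n\ge3$ a generic spray is not projectively metrizable, see Kruglikov and Matveev \cite{km}.

In this paper we show that there is no general criterion. Let $n\ge3$ and let $A\subset[0,1]$ be any Suslin set. In Theorem \ref{main} we construct a real-analytic family $S_\lambda$ of reversible sprays on the torus $\T^n$, as close to the flat spray as we wish, with the following property. For $\lambda\in A$, the spray $S_\lambda$ has the geodesics of a smooth Finsler metric on $\T^n$. For $\lambda\notin A$, there is no such metric on any non-empty open subset of $\T^n$. It follows that the projectively metrizable sprays do not form a Borel set (Corollary \ref{notborel}). This excludes criteria in terms of curvature tensors and their derivatives of all orders. It also excludes criteria that use integrals over indicatrices or along geodesics, estimates, and countably many passages to the limit. By \cite{apb}, the restriction $n\ge3$ cannot be removed from the theorem.

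All the sprays $S_\lambda$ admit Finsler metrics of class $C^m$ for every finite $m$, and real-analytic metrics near every direction. None admits a real-analytic metric on whole tangent spaces. In particular, a real-analytic spray can be smoothly, but not analytically, projectively metrizable.

The main tool is a class of non-isotropic sprays for which the problem can be reduced to one variable. In Section \ref{sprays} we show that such a spray is metrizable if and only if an integral equation of the first kind has a smooth positive solution. The equation expresses that the metric closes up smoothly at two opposite directions, and its kernel can be prescribed almost freely. In Section \ref{densities} we choose the kernel so that a smooth solution amounts to an infinite branch of a tree. The formula for the metric is modelled on the Crofton formulae of \cite{pogorelov,apb}. Reduction from trees is the standard way to prove that a set is not Borel \cite{kechris}, and its use to rule out a classification programme follows the example of Foreman, Rudolph and Weiss \cite{frw} in ergodic theory.

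Much of the literature asks only for a Lagrangian defined near one direction. In Theorem \ref{universal} we show that, when the dimension is allowed to grow, this problem contains the local solvability problem for every linear system of partial differential equations, even under the Legendre condition. Hence it is not decided by Taylor series, and for rational systems it is not decided by any algorithm.

Our results concern projective metrizability and the existence of Lagrangians. We make no claim about the problem of realizing a spray, with its given parameterization, as the geodesic spray of a Finsler metric.

\section{Preliminaries}

Smooth means $C^\infty$, and $\N=\{0,1,2,\dots\}$. Induced coordinates on $TM$ are denoted by $(X^i,v^i)$, and $\Hess$ is the Hessian with respect to the fibre coordinates. We sum over repeated coordinate indices.

\subsection{Sprays and Finsler metrics}
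The spray \eqref{sode} is the vector field $S=v^i\partial/\partial X^i+f^i\partial/\partial v^i$ on $TM\slaz$. It is \emph{reversible} if $f(X,-v)=f(X,v)$. A \emph{Finsler metric} is a positive, positively $1$-homogeneous function $F$ on $TM\slaz$ such that $\Hess F$ is positive semi-definite at each $v$, with kernel $\R v$. Equivalently, $\Hess F^2$ is positive definite. Metrics are smooth unless another regularity is stated, and $F$ is \emph{reversible} if it is even in $v$.

\begin{definition}
A Finsler metric $F$ is a \emph{metric for} $S$ if
\begin{equation}\label{el}
S\left(\frac{\partial F}{\partial v^i}\right)-\frac{\partial F}{\partial X^i}=0 .
\end{equation}
The spray is \emph{projectively metrizable} on an open set $U\subset M$ if it has a metric defined on $TU\slaz$.
\end{definition}

The Jacobi endomorphism of $S$ has components
\begin{equation}\label{jacobi}
\Phi^i_j=-\frac{\partial f^i}{\partial X^j}+\frac12 S\left(\frac{\partial f^i}{\partial v^j}\right)-\frac14\frac{\partial f^i}{\partial v^l}\frac{\partial f^l}{\partial v^j},
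\end{equation}
and satisfies $\Phi^i_jv^j=0$. Every solution of \eqref{el} satisfies the Helmholtz condition $d_\Phi d_JF=0$, see \cite[Theorem 4.1 and Section 4.2]{bd}. In coordinates,
\begin{equation}\label{helm}
F_{v^iv^l}\Phi^l_j=F_{v^jv^l}\Phi^l_i .
\end{equation}

\subsection{Suslin sets}\label{suslin}
We use the following facts from \cite[Sections 7, 14, 25, 26]{kechris}. A subset of a Polish space is \emph{analytic}, or \emph{Suslin}, if it is a continuous image of a Borel subset of a Polish space. Countable unions of Suslin sets are Suslin. A Suslin set $C$ is \emph{complete analytic} if every Suslin subset of a zero-dimensional Polish space is a continuous preimage of $C$. Such a set is not Borel. Every zero-dimensional Polish space embeds in $[0,1]$.

For a finite sequence $\tau$ of natural numbers, $|\tau|$ is its length. For $\alpha\in\N^\N$, we write $\alpha|l$ for the initial segment of length $l$. Every Suslin set $A\subset[0,1]$ can be written as
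\begin{equation}\label{scheme}
A=\bigcup_{\alpha\in\N^\N}\ \bigcap_{l\in\N}A_{\alpha|l},
\end{equation}
where the sets $A_\tau$ are closed, $A_\emptyset=[0,1]$, and $A_{\tau'}\subset A_\tau$ whenever $\tau'$ extends $\tau$.

We may also assume that $A_\tau=[0,1]$ for some sequences $\tau$ of arbitrarily large length. To arrange this, attach to the sequence $(m,\tau)$ the set $[0,1]$ if $|\tau|\le m$, and the set $A_\tau$ otherwise. This does not change the union \eqref{scheme}.

\section{Sprays on the torus and an integral equation}\label{sprays}

In this section we associate a spray on $\T^n=\R^n/(2\pi\mathbb{Z})^n$, $n\ge3$, to each small even function on the sphere $S^{n-1}$. We then determine exactly when this spray is projectively metrizable.

\subsection{The sprays}
We write $X=(x,z)$ and $v=(y,w)$, where $x$ and $y$ have $n-1$ components, and we put $t=x^1$. For $(y,\zeta)\in\R^n\slaz$ let
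\[
r=\sqrt{|y|^2+\zeta^2},\qquad \mu=\zeta/r\in[-1,1].
\]
Let $k$ be a smooth function on $S^{n-1}$ with $k(-y,-\zeta)=k(y,\zeta)$, extended $0$-homogeneously, and let $\varepsilon>0$. Define
\begin{align}
W(t,y,\zeta)&=\zeta\,\bigl(1+k(y,\zeta)\bigr)+\varepsilon\mu^2y^1\cos t,\label{W}\\
Q_\nu(y)&=|y|\Bigl(1+k\bigl(\sqrt{1-\nu^2}\,y/|y|,\ \nu\bigr)\Bigr),\qquad \nu\in[-1,1],\ y\ne0.\nonumber
\end{align}

\begin{definition}
The pair $(k,\varepsilon)$ is \emph{admissible} if $\frac12\le W_\zeta\le2$ and $\Hess Q_\nu\ge\frac12\Hess|y|$ for all $\nu$.
\end{definition}

Both conditions hold when $\varepsilon$ and $\|k\|_{C^2(S^{n-1})}$ are small. For the second one, note that both Hessians annihilate $y$, and that $Q_\nu$ is $C^2$-close to $|y|$ on the unit sphere, uniformly in $\nu$.

For an admissible pair, $(y,\zeta)\mapsto(y,W)$ is an odd, $1$-homogeneous diffeomorphism of $\R^n\slaz$. The equation $w=W(t,y,\zeta)$ therefore defines $\zeta$, and hence $\mu$, as smooth functions on $T\T^n\slaz$. In the coordinates $(x,z,y,\zeta)$ we set
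\[
S_{k,\varepsilon}=y^i\frac{\partial}{\partial x^i}+W\frac{\partial}{\partial z}.
\]
This is a reversible spray with first integrals $y$, $\zeta$ and $\mu$. Its equations are
\begin{equation}\label{geod}
\ddot x=0,\qquad \ddot z=-\varepsilon\mu^2(\dot x^1)^2\sin x^1 .
\end{equation}

Where $y\ne0$ we can use $\mu\in(-1,1)$ as a coordinate in place of $\zeta=|y|\mu/\sqrt{1-\mu^2}$. Then $w=Z(\mu,x,y)$, with
\[
Z(\nu,x,y)=K(\nu,y)+\varepsilon\nu^2y^1\cos t,\qquad K(\nu,y)=\frac{\nu}{\sqrt{1-\nu^2}}\,Q_\nu(y).
\]
Admissibility gives
\begin{equation}\label{Zmu}
\partial_\nu Z\ge\tfrac12|y|(1-\nu^2)^{-3/2}.
\end{equation}

\begin{definition}
A \emph{density} for $k$ is a continuous, even, strictly positive function $\rho$ on $[-1,1]$ such that
\begin{equation}\label{transform}
(T\rho)(y)=\int_{-1}^1K(\nu,y)\rho(\nu)\,d\nu
\end{equation}
is a linear function of $y$.
\end{definition}

\subsection{From densities to metrics}

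\begin{prop}\label{sufficient}
Let $(k,\varepsilon)$ be admissible and $S=S_{k,\varepsilon}$.
\begin{itemize}
\item[i)] If $\rho$ is a density of class $C^m$, $3\le m\le\infty$, then
\begin{equation}\label{crofton}
F=\int_{-1}^1\bigl|w-Z(\nu,x,y)\bigr|\,\rho(\nu)\,d\nu
\end{equation}
extends across $y=0$ to a reversible metric for $S$ on $\T^n$, of class $C^m$.
\item[ii)] Whether or not a density exists, $S$ has a metric on a conic neighbourhood of each non-zero vector. It is real-analytic if $k$ is.
\end{itemize}
\end{prop}

\begin{proof}
i) The function $F$ is positive and $1$-homogeneous. It is even, because $Z(-\nu,x,-y)=-Z(\nu,x,y)$ and $\rho$ is even. By \eqref{Zmu},
\begin{equation}\label{signed}
F=\int_{-1}^1\sgn(\mu-\nu)\bigl(w-Z(\nu,x,y)\bigr)\rho(\nu)\,d\nu .
\end{equation}
The substitution $\nu=\cos\vartheta$ removes the singularity of $Z$ at $\nu=\pm1$, and shows that $F$ is $C^m$ where $y\ne0$.

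We next check regularity at $y=0$. By evenness we may assume $\zeta>0$. We have
\[
F=\int_{-1}^1(w-Z)\rho\,d\nu+2\int_\mu^1(Z-w)\rho\,d\nu .
\]
Since $T\rho$ is linear, the first integral is linear in $(y,w)$, with smooth coefficients. In the second we substitute $\nu=\zeta/r_s$, where $r_s=\sqrt{s^2|y|^2+\zeta^2}$ and $0<s\le1$. Then $Z(\nu,x,y)=W(t,sy,\zeta)/s$, and
\begin{equation}\label{pole}
\int_\mu^1(Z-w)\rho\,d\nu=\zeta|y|^2\int_0^1\bigl(W(t,sy,\zeta)-sw\bigr)\,\rho(\zeta/r_s)\,\frac{ds}{r_s^3}.
\end{equation}
The right-hand side is $C^m$ on the whole region $\zeta>0$. At $y=0$ we get $F=|w|\int\rho\,d\nu>0$.

The integrand of \eqref{signed} vanishes at $\nu=\mu$, so first derivatives of $F$ can be computed with $\mu$ held fixed. For each fixed $\nu$, the function $w-Z(\nu,x,y)$ satisfies \eqref{el}, since it is a function of $y$ plus the total derivative of $z-\varepsilon\nu^2\sin t$. As $S(\mu)=0$, it follows that $F$ satisfies \eqref{el} where $y\neq0$, and everywhere by continuity.

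It remains to prove strong convexity. Along a fibre, $dw-Z_y(\mu,x,y)\,dy=\partial_\nu Z(\mu,x,y)\,d\mu$. Differentiating \eqref{signed} twice, we obtain
\begin{equation}\label{hessian}
\Hess F=2\rho(\mu)\,\partial_\nu Z(\mu,x,y)\,d\mu^2+\int_{-1}^1\sgn(\nu-\mu)\,K_{yy}(\nu,y)\,\rho(\nu)\,d\nu .
\end{equation}
Linearity of $T\rho$ gives $\int_{-1}^1K_{yy}\rho\,d\nu=0$. Hence the last term of \eqref{hessian} equals both $2\int_\mu^1K_{yy}\rho\,d\nu$ and $-2\int_{-1}^\mu K_{yy}\rho\,d\nu$. We use the first expression for $\mu\ge0$ and the second for $\mu\le0$. By admissibility, this term is at least $(\min\rho)\sqrt{1-\mu^2}\,\Hess|y|$. Together with \eqref{Zmu}, this yields
\[
\Hess F\ge(\min\rho)\,h_0,\qquad h_0=|y|(1-\mu^2)^{-3/2}d\mu^2+\sqrt{1-\mu^2}\,\Hess|y| .
\]
The quadratic form $h_0$ is the Hessian of $r$ with respect to the coordinates $(y,\zeta)$. It is continuous on the whole punctured fibre, non-negative, and its kernel is the radial line. The inequality therefore extends to $y=0$, and $F$ is a Finsler metric.

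ii) Let $F^+=2\int_\mu^1(Z-w)\,d\nu$. The computations above, with $\rho=1$, show that $F^+$ is a smooth solution of \eqref{el} on $\{\mu>-1\}$, real-analytic if $k$ is, and that $\Hess F^+\ge h_0$ where $\mu\ge0$. Near a vector with $\mu\ge0$ we make $F^+$ positive by adding a linear form with constant coefficients. Reversibility takes care of the vectors with $\mu<0$.
\end{proof}

\subsection{From metrics to densities}
The converse needs the metric only near one tangent space, and assumes no symmetry of the metric.

\begin{prop}\label{necessary}
Let $(k,\varepsilon)$ be admissible. If $S_{k,\varepsilon}$ has a metric $F$ on a non-empty open subset of $\T^n$, then $k$ has a smooth density. If $k$ and $F$ are real-analytic, then $k$ has a density that is real-analytic on $[-1,1]$.
\end{prop}

\begin{proof}
Since the spray $S=S_{k,\varepsilon}$ is reversible, we may replace $F$ by $F(X,v)+F(X,-v)$ and assume that $F$ is reversible.

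We first compute the Jacobi endomorphism. By \eqref{geod}, the only non-zero component of $f$ is $f^n=-I\sin t$, where $I=\varepsilon\mu^2(y^1)^2$ is a first integral. So only the last row of $\Phi$ can be non-zero. Let $j\ne1$. Then $I$ does not depend on $X^j$, and differentiating $S(I)=0$ with respect to $v^j$ gives $S(I_{v^j})=I_wI_{v^j}\sin t$. Formula \eqref{jacobi} becomes
\[
\Phi^n_j=-\Bigl(\tfrac12y^1\cos t+\tfrac34I_w\sin^2t\Bigr)I_{v^j}=a\,\mu_{v^j},
\]
where
\[
a=-\varepsilon\mu\,(y^1)^2\Bigl(y^1\cos t+\tfrac32I_w\sin^2t\Bigr).
\]
Because $\Phi^n_jv^j=0$ and $\mu_{v^j}v^j=0$, the identity $\Phi^n_j=a\mu_{v^j}$ also holds for $j=1$ wherever $y^1\ne0$.

For fixed $(y,\zeta)$ with $\mu y^1\ne0$, the function $a$ is real-analytic in $t$, since $I_w=I_\zeta/W_\zeta$, and it is non-zero at $t=0$. Thus $a\ne0$ on a dense set. Condition \eqref{helm} and continuity now give
\begin{equation}\label{wedge}
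dF_w\wedge d\mu=0\quad\text{along every fibre.}
\end{equation}

Fix one fibre. Since $n\ge3$, the level sets of $\mu$ are connected, so \eqref{wedge} and homogeneity imply $F_w=\phi(\mu)$ for an odd function $\phi$ on $[-1,1]$. The function $\vartheta\mapsto\phi(\cos\vartheta)$ is the restriction of $F_w$ to a great circle in the coordinates $(y,\zeta)$. It is smooth, and even about $0$ and $\pi$. By Whitney's theorem on even functions \cite{whitney}, $\phi$ is smooth on the closed interval $[-1,1]$. It is real-analytic there if $k$ and $F$ are real-analytic. Put $\rho=\phi'$, which is even. Then
\[
F_{ww}=\rho(\mu)\,\frac{|y|^2}{r^3W_\zeta}.
\]
By compactness of the sphere, $\Hess F\ge c\Hess|v|$ for some $c>0$. In particular $F_{ww}\ge c|y|^2/|v|^3$. Hence $\rho$ is bounded below by a positive constant.

Finally fix $y\ne0$. By Euler's identity, $y^iF_{y^i}=F-wF_w$, and the $w$-derivative of this function is $-wF_{ww}$. As $w\to\pm\infty$, the $0$-homogeneous function $F_{y^i}(y,w)$ tends to $F_{y^i}(0,\pm1)$. Therefore
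\[
\int_{-1}^1Z(\nu,x,y)\rho(\nu)\,d\nu=\int_{-\infty}^{\infty}wF_{ww}\,dw=y^i\bigl(F_{y^i}(0,-1)-F_{y^i}(0,1)\bigr).
\]
Since $Z-K$ is linear in $y$, so is $T\rho$.
\end{proof}

Propositions \ref{sufficient} and \ref{necessary} give the following result.

\begin{thm}\label{criterion}
For an admissible pair $(k,\varepsilon)$, the following conditions are equivalent:
\begin{itemize}
\item[i)] $S_{k,\varepsilon}$ is projectively metrizable on some non-empty open set;
\item[ii)] $S_{k,\varepsilon}$ has a reversible metric on $\T^n$;
\item[iii)] $k$ has a smooth density.
\end{itemize}
\end{thm}

\section{Densities and Suslin sets}\label{densities}

We first show that the equation for densities can be made into a prescribed sequence of orthogonality conditions. We then use these conditions to encode the representation \eqref{scheme}. Below, $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2[-1,1]$.

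\subsection{Prescribing the integral equation}

\begin{lem}\label{kernel}
For $j\ge1$, let $e_j(\lambda,\nu)$ be a real polynomial that is even in $\nu$ and divisible by $\nu^2(1-\nu^2)^j$. Then there are even functions $k_\lambda$ on $S^{n-1}$, $\lambda\in[0,1]$, jointly real-analytic and uniformly as small in $C^2$ as we wish, with the following property. A continuous, even, positive function $\rho$ is a density for $k_\lambda$ if and only if
\begin{equation}\label{orth}
\langle\rho,e_j(\lambda,\cdot)\rangle=0\quad\text{for all }j\ge1 .
\end{equation}
\end{lem}

\begin{proof}
Write $e_j=\nu^2(1-\nu^2)^jq_j(\lambda,\nu)$ and $Y_j(y)=\operatorname{Re}(y^1+\sqrt{-1}\,y^2)^{2j+1}$. On the unit sphere set
\[
k_\lambda(y,\zeta)=\sum_{j\ge1}c_j\,Y_j(y)\,\zeta\,q_j(\lambda,\zeta).
\]
Every term is even in $(y,\zeta)$. Given $\delta>0$, choose $c_j>0$ so that the $j$-th term is bounded by $2^{-j}\delta$ on the complex polydisc of radius $j+1$ in the variables $(\lambda,y,\zeta)$. The sum is then entire, and by Cauchy's estimates $\|k_\lambda\|_{C^2}=O(\delta)$.

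For even $\rho$, the term $\nu/\sqrt{1-\nu^2}$ contributes nothing to \eqref{transform}. Hence, for $|y|=1$,
\[
(T\rho)(y)=\sum_{j\ge1}c_j\,\langle\rho,e_j(\lambda,\cdot)\rangle\,Y_j(y).
\]
On the unit circle of the $(y^1,y^2)$-plane this is a uniformly convergent Fourier series with distinct frequencies $2j+1\ge3$. So $T\rho$ is linear if and only if all its coefficients vanish.
\end{proof}

For example, take $q_1=1$ and $q_j=0$ for $j>1$. Then $e_1\ge0$, and there is no density. The resulting explicit spray has an analytic metric near every direction, but is not projectively metrizable on any open set. This can be compared with the gluing theorem of Duanmu and Yang \cite{dy} for the parameterized problem and sprays of scalar curvature.

\subsection{Encoding a Suslin set}

\begin{prop}\label{encode}
For every Suslin set $A\subset[0,1]$ there are polynomials $e_j$ as in Lemma \ref{kernel} such that, for $\lambda\in[0,1]$, the system \eqref{orth} has
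\begin{itemize}
\item[i)] an even positive solution of class $C^m$, for every finite $m$;
\item[ii)] a smooth even positive solution if and only if $\lambda\in A$;
\item[iii)] no positive solution that is real-analytic on $[-1,1]$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: an orthonormal system.} For $i\ge1$ put $N_i=2^{i+3}$. The Legendre polynomials of even degree in $(N_i,2N_i]$ span a space of dimension $2^{i+2}$. For an even polynomial, divisibility by $\nu^2(1-\nu^2)^{i+1}$ imposes $i+2$ linear conditions. So this space contains a polynomial $\psi_i$ of norm $1$ that is divisible by $\nu^2(1-\nu^2)^{i+1}$. The $\psi_i$ are orthonormal, and $\psi_i$ is orthogonal to all polynomials of degree at most $N_i$.

A polynomial of degree at most $d$ and norm $1$ is bounded by $(d+1)/\sqrt2$ on $[-1,1]$. Combining this with Markov's inequality, we get
\begin{equation}\label{markov}
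\max|\psi_i^{(m)}|\le(2N_i)^{2m+1},\qquad m\ge0.
\end{equation}
Moreover, $|\langle\rho,\psi_i\rangle|$ is at most the $L^2$-distance from $\rho$ to the polynomials of degree at most $N_i$. By the approximation theorems of Jackson and Bernstein,
\begin{equation}\label{decay}
\langle\rho,\psi_i\rangle=
\begin{cases}
O(N_i^{-m})\text{ for every }m,&\text{if $\rho$ is smooth},\\
O(e^{-cN_i})\text{ for some }c>0,&\text{if $\rho$ is real-analytic}.
\end{cases}
\end{equation}
We also put $\psi_0=\frac{15}{4}\nu^2(1-\nu^2)$. It is non-negative, has integral $1$, and is orthogonal to every $\psi_i$ with $i\ge1$.

\emph{Step 2: the equations.} We enumerate the non-empty finite sequences as follows. Put $\sigma(1)=(0)$. Obtain $\sigma(2i)$ from $\sigma(i)$ by appending $0$, and $\sigma(2i+1)$ from $\sigma(i)$ by increasing the last entry by $1$. Let $\tau(i)$ be $\sigma(i)$ without its last entry, and let $\ell(i)=|\tau(i)|$. Thus $\tau(2i+1)=\tau(i)$, while $\tau(2i)=\sigma(i)$ extends $\tau(i)$ by one entry. Note that $\ell(i)\le i$.

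Represent $A$ as in Section \ref{suslin}. Let $\delta_i(\lambda)$ be the distance from $\lambda$ to $A_{\tau(i)}$, or $1$ if this set is empty. By the Weierstrass approximation theorem there are polynomials $p_i$ with
\begin{equation}\label{weights}
1\le p_i(\lambda)\,N_i^{-3}\bigl(N_i^{-\ell(i)}+\delta_i(\lambda)\bigr)\le2\qquad\text{on }[0,1].
\end{equation}
Define
\[
e_1=p_1\psi_1-\psi_0,\qquad e_{i+1}=p_i\psi_i-p_{2i}\psi_{2i}-p_{2i+1}\psi_{2i+1}\quad(i\ge1).
\]
These polynomials have the required divisibility. From now on $\lambda$ is fixed. With $u_i=\langle\rho,\psi_i\rangle$ and $a_i=p_iu_i$, the system \eqref{orth} reads
\begin{equation}\label{flow}
a_1=\langle\rho,\psi_0\rangle,\qquad a_i=a_{2i}+a_{2i+1}\quad(i\ge1).
\end{equation}

\emph{Step 3: construction of solutions.} Call a set $\mathcal{R}=\{i_0,i_1,\dots\}$ a \emph{ray} if $i_0=1$ and $i_{s+1}\in\{2i_s,2i_s+1\}$ for all $s$. For a ray put
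\[
\rho=1+\sum_{i\in\mathcal{R}}\psi_i/p_i .
\]
By \eqref{markov} and \eqref{weights}, $|\psi_i/p_i|\le4N_i^{-2}$. Hence $\rho$ is continuous, even, and larger than $\frac12$. The sequence $(a_i)$ is the indicator function of $\mathcal{R}$, and $\langle\rho,\psi_0\rangle=1$, so \eqref{flow} holds. If $\delta_i=0$, then
\begin{equation}\label{terms}
\|\psi_i/p_i\|_{C^m}\le C_mN_i^{2m-2-\ell(i)} .
\end{equation}

Given $m$, choose $\tau$ with $|\tau|\ge2m$ and $A_\tau=[0,1]$. There is a ray along which $\tau(i)$ is eventually equal to $\tau$. By \eqref{terms}, it gives a solution of class $C^m$. This proves i).

If $\lambda\in A$, choose $\alpha$ with $\lambda\in A_{\alpha|l}$ for all $l$. There is a ray along which $\tau(i)$ runs through the initial segments of $\alpha$, each of them finitely many times. Along this ray $\delta_i=0$ and $\ell(i)\to\infty$. By \eqref{terms}, it gives a smooth solution.

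\emph{Step 4: a smooth solution yields a branch.} Let $\rho$ be a smooth positive solution. Then $a_1>0$, and \eqref{weights} gives
\begin{equation}\label{bounds}
|a_i|\le2N_i^{3+\ell(i)}|u_i|,\qquad \delta_i|a_i|\le2N_i^3|u_i| .
\end{equation}
Suppose that $a_i\ne0$. We make two observations.

First, put $j_0=i$ and $j_{s+1}=2j_s+1$. Then $\ell(j_s)$ is constant, so $a_{j_s}\to0$ by \eqref{decay} and \eqref{bounds}. Hence $a_{2j_s}=a_{j_s}-a_{j_{s+1}}$ is non-zero for some $s$. Thus there is an index $i'$ with $a_{i'}\ne0$ such that $\tau(i')$ extends $\tau(i)$ by one entry.

Second, iterating \eqref{flow} gives
\begin{equation}\label{level}
a_i=\sum_{2^si\le j<2^s(i+1)}a_j\qquad\text{for every }s.
\end{equation}
For each $j$ in this sum, $\tau(j)$ extends $\tau(i)$, so $\delta_j\ge\delta_i$. Therefore $\delta_i|a_i|\le2\sum_{j\ge2^si}N_j^3|u_j|$, which tends to $0$ as $s\to\infty$. Thus $\delta_i=0$, that is, $\lambda\in A_{\tau(i)}$.

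Starting from $i=1$, the first observation produces a sequence $\alpha\in\N^\N$, and the second shows that $\lambda\in A_{\alpha|l}$ for all $l$. So $\lambda\in A$, which completes the proof of ii).

If $\rho$ is real-analytic, then \eqref{decay}, \eqref{bounds} and $\ell(i)\le i$ give $\sum|a_i|<\infty$. Letting $s\to\infty$ in \eqref{level} yields $a_1=0$, a contradiction. This proves iii).
\end{proof}

\section{The inverse problem of the calculus of variations}

We now deduce the main theorem. After that we turn to Lagrangians defined near a single direction, for which a different construction is needed.

\subsection{Projective metrizability}
The space of smooth sprays on a manifold carries the topology of $C^\infty$-convergence on compact subsets of $TM\slaz$. It is a Polish space.

\begin{thm}\label{main}
Let $n\ge3$, and let $A\subset[0,1]$ be a Suslin set. Every neighbourhood of the flat spray on $\T^n$ contains a family of reversible sprays $S_\lambda$, $\lambda\in[0,1]$, real-analytic jointly in $(\lambda,X,v)$, with the following properties.
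\begin{itemize}
\item[i)] If $\lambda\in A$, then $S_\lambda$ has a smooth reversible metric on $\T^n$.
\item[ii)] If $\lambda\notin A$, then $S_\lambda$ is not projectively metrizable on any non-empty open subset of $\T^n$.
\item[iii)] For every $\lambda$ and every finite $m\ge3$, $S_\lambda$ has a reversible metric of class $C^m$ on $\T^n$.
\item[iv)] For every $\lambda$, $S_\lambda$ has a real-analytic metric on a conic neighbourhood of each non-zero vector. It has no real-analytic metric on $TU\slaz$ for any non-empty open set $U$.
\end{itemize}
\end{thm}

\begin{proof}
Take the polynomials $e_j$ of Proposition \ref{encode} and the functions $k_\lambda$ of Lemma \ref{kernel}, so small that $(k_\lambda,\varepsilon)$ is admissible for all $\lambda$ and all small $\varepsilon>0$. Put $S_\lambda=S_{k_\lambda,\varepsilon}$. By the analytic inverse function theorem, $\mu$ is real-analytic in $(\varepsilon,\lambda,X,v)$, including at $\varepsilon=0$. Hence, by \eqref{geod}, the family is real-analytic and tends to the flat spray as $\varepsilon\to0$, uniformly in $\lambda$.

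Statements i) and ii) follow from Theorem \ref{criterion} and Proposition \ref{encode} ii). Statement iii) follows from Propositions \ref{sufficient} i) and \ref{encode} i). Statement iv) follows from Propositions \ref{sufficient} ii), \ref{necessary} and \ref{encode} iii).
\end{proof}

\begin{cor}\label{notborel}
Let $n\ge3$. The following sets are complete analytic, and hence not Borel:
\begin{itemize}
\item[i)] the set of projectively metrizable sprays on $\T^n$, or on any non-empty open subset of $\R^n$;
\item[ii)] for any $n$-manifold $M$ and any point of $M$, the set of sprays on $M$ that are projectively metrizable on some neighbourhood of that point.
\end{itemize}
The same holds if only reversible sprays are considered.
\end{cor}

\begin{proof}
For a fixed open set $U$, the pairs $(S,F)$ in which $F\in C^\infty(TU\slaz)$ is a metric for $S$ form a Borel set. Its projection is Suslin. In ii) we take the union over a countable neighbourhood basis.

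Let $A$ be a Suslin subset of a zero-dimensional Polish space, which we regard as a subspace of $[0,1]$. By Theorem \ref{main}, $A$ is the preimage of the set of projectively metrizable sprays on $\T^n$ under the continuous map $\lambda\mapsto S_\lambda$. The same is true after pulling $S_\lambda$ back to an open subset of $\R^n$. For ii), we transfer $S_\lambda$ to a chart and use $\chi S_\lambda+(1-\chi)S'$. Here $S'$ is a fixed reversible spray on $M$, and $\chi\in C^\infty(M)$ has compact support in the chart and equals $1$ near the point.
\end{proof}

The first paragraph of the proof also shows that Theorem \ref{main} is optimal: in any continuous family of sprays, the parameters of the metrizable members form a Suslin set. The conditions of \cite{rapcsak,bd,cms} assert the existence of a smooth function, $1$-form or multiplier. Corollary \ref{notborel} says that this existential quantifier cannot be replaced by countably many Borel conditions on the spray. For $n=2$, in contrast, the set in ii) contains every reversible spray \cite{apb}.

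\subsection{A normal form for linear systems}
The rest of the paper is independent of Sections \ref{sprays} and \ref{densities}, and uses its own notation. Consider a real linear system
\begin{equation}\label{pde}
A^i(\xi)\frac{\partial u}{\partial\xi^i}+B(\xi)u=\varphi(\xi)
\end{equation}
with smooth data on an open set $\Omega\subset\R^s$, and with any number of equations and unknowns. Systems of higher order take this form once derivatives are introduced as new unknowns. We rewrite \eqref{pde} as a system of equations between $1$-forms,
\begin{equation}\label{pfaff}
G_j^\alpha(p)\,db_\alpha=\tau_j,\qquad j=1,\dots,e,
\end{equation}
for unknown functions $b_1(p),\dots,b_l(p)$.

\begin{lem}\label{normal}
There is an explicit system \eqref{pfaff} on $\Omega\times\R^2$, with $e\ge2$, that has a smooth solution near a point $p=(\xi,r_1,r_2)$ if and only if \eqref{pde} has a smooth solution near $\xi$. The components of $G_j$ and $\tau_j$ are integer polynomials in $p$ and in the entries of $A^i$, $B$ and $\varphi$.
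\end{lem}

\begin{proof}
Introduce unknowns $c,\beta_1,\beta_2,\sigma_1,\dots,\sigma_s$, each with as many components as $u$, and impose
\[
dc=r_1\,d\beta_1+r_2\,d\beta_2+\xi^id\sigma_i .
\]
This says that $\Psi=r_1\beta_1+r_2\beta_2+\xi^i\sigma_i-c$ satisfies $d\Psi=\beta_1dr_1+\beta_2dr_2+\sigma_id\xi^i$. Impose further
\begin{equation}\label{extra}
\frac{\partial\beta_1}{\partial r_1}=0,\qquad\frac{\partial\beta_2}{\partial r_2}=0,\qquad
\frac{\partial}{\partial r_1}\Bigl(A^i\sigma_i+B(c-\xi^i\sigma_i)-r_1r_2\varphi\Bigr)=0 .
\end{equation}
The first two conditions mean that $\Psi=r_1r_2u(\xi)$ plus a function affine in $(r_1,r_2)$. The coefficient of $r_1r_2$ in the bracket is then $A^i\partial_iu+Bu-\varphi$, so $u$ solves \eqref{pde}. Conversely, if $u$ solves \eqref{pde}, then $\Psi=r_1r_2u$ gives a solution of all the conditions.

It remains to put \eqref{extra} in the form \eqref{pfaff}. Up to exchanging $r_1$ and $r_2$, each scalar condition reads $\partial E/\partial r_1=0$, where $E=m^\alpha(\xi)b_\alpha-h(p)$ and the $b_\alpha$ are the unknowns introduced so far. Replace it by
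\begin{equation}\label{slack}
dc'=\eta+\xi^id\sigma'_i,\qquad \eta=r_2m^\alpha db_\alpha+h\,dr_2,
\end{equation}
with new scalar unknowns $c',\sigma_i'$. On the planes $\xi=\mathrm{const}$ we have $d\eta=-(\partial E/\partial r_1)\,dr_1\wedge dr_2$, so \eqref{slack} implies the condition. Conversely, if $\eta$ is closed on these planes, then locally $\eta=dh'+\sigma_i'd\xi^i$, and $c'=h'+\xi^i\sigma_i'$ solves \eqref{slack}.
\end{proof}

\subsection{Local Lagrangians}
We consider time-dependent systems $\ddot X=f(t,X,\dot X)$, viewed as vector fields $\Gamma$ on open sets of the $(t,X,v)$-space. For a function $L(t,X,v)$ put $\cE_i(L)=\Gamma(L_{v^i})-L_{X^i}$. We call $L$ a \emph{Lagrangian for} $\Gamma$ if $\cE(L)=0$. It is \emph{regular} if $\Hess L$ is non-degenerate, and \emph{strongly convex} if $\Hess L$ is positive definite.

If $t$ is treated as a further coordinate, $\Gamma$ becomes a spray on a cone. A strongly convex Lagrangian then corresponds, after adding a large constant, to the conic Finsler metric $\dot t\,L(t,X,\dot X/\dot t)$.

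\begin{thm}\label{universal}
To each system \eqref{pde} one can explicitly associate a system $\Gamma$ on an open set $\mathcal{U}$ and a coordinate projection $\pi$ of $\mathcal{U}$ onto $\Omega$ such that, for every $o\in\mathcal{U}$, the following conditions are equivalent:
\begin{itemize}
\item[i)] the system \eqref{pde} has a smooth solution near $\pi(o)$;
\item[ii)] $\Gamma$ has a smooth strongly convex Lagrangian near $o$;
\item[iii)] $\Gamma$ has a smooth regular Lagrangian near $o$.
\end{itemize}
The infinite jet of $\Gamma$ at $o$ depends only on the infinite jets of $A^i,B,\varphi$ at $\pi(o)$. If these data are polynomial over $\mathbb{Q}$ on $\Omega=\R^s$, then $\Gamma$ is rational over $\mathbb{Q}$ and $\mathcal{U}$ contains the origin.
\end{thm}

\begin{proof}
We start from the system \eqref{pfaff} of Lemma \ref{normal}, and use Routh's classical passage from parameters to cyclic variables. The positions are $X=(x,y,z)\in\R^{s+2}\times\R^l\times\R^e$, and the velocities are $v=(p,q,w)$, with $p\in\Omega\times\R^2$. The map $\pi$ picks out the component $\xi$ of $p$.

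Let $E_1=\operatorname{diag}(1,\dots,e)$, let $E_2$ have all entries equal to $1$, and let $E_3=\operatorname{Id}$. Put
\[
H(t)=t\operatorname{Id}+t^7E_1+t^{11}E_2+t^{15}E_3 .
\]
For $\kappa\in\R^e$ define
\begin{gather*}
V=\kappa^jG_j(p),\qquad\tau=\kappa^j\tau_j(p),\qquad a=x-tp,\qquad U=q-tV-\tfrac12a^iV_{p^i},\\
R=\tfrac12|U|^2+\tfrac12\tau(a)-\tfrac12\kappa^TH'(t)\kappa .
\end{gather*}
The function $R$ is quadratic in $\kappa$, and $R_{\kappa\kappa}=-\operatorname{Id}$ when $t=0$ and $x=0$. Let $\mathcal{U}$ be the set where $R_{\kappa\kappa}$ is negative definite. On $\mathcal{U}$, the equation $w=-R_\kappa$ determines $\kappa$ as an invertible affine function of $w$. We define $\Gamma$ by
\[
\ddot x=0,\qquad\ddot y=V,\qquad\dot\kappa=0 .
\]
The last two assertions of the theorem are clear from these formulae.

Let $L_0=R+\kappa\cdot w$. Then $\partial L_0/\partial w=\kappa$, and the other first derivatives of $L_0$ are those of $R$ at fixed $\kappa$. The functions $p$, $\kappa$, $a$ and $U$ are first integrals, and $\Gamma(U_{p^i})=-\frac12V_{p^i}=U_{x^i}$. Hence the term $\frac12|U|^2$ contributes nothing to $\cE(L_0)$, and we find
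\begin{equation}\label{source}
\cE_x(L_0)=-\tau,\qquad\cE_y(L_0)=0,\qquad\cE_z(L_0)=0 .
\end{equation}

i) $\Rightarrow$ ii). If $b$ solves \eqref{pfaff}, then $\cE_x(b_\alpha q^\alpha)=V^\alpha db_\alpha=\tau$, and the other components of $\cE(b_\alpha q^\alpha)$ vanish. So $L=L_0+b_\alpha(p)q^\alpha+C|p|^2$ is a Lagrangian for $\Gamma$. On the subspace $dp=0$, its Hessian is $|dq|^2-R_{\kappa\kappa}(d\kappa,d\kappa)$, which is positive definite. Thus $L$ is strongly convex near $o$ for large $C$.

The implication ii) $\Rightarrow$ iii) is trivial.

iii) $\Rightarrow$ i). Let $L$ be regular, and let $\Theta_L=L\,dt+L_{v^i}(dX^i-v^idt)$ be its Poincar\'e--Cartan form. Then $d\Theta_L$ descends to a symplectic form $\omega$ on the local space of solutions. The solutions are
\[
x=a+tp,\qquad y=y_0+tq_0+\tfrac12t^2V,\qquad z=z_0+H(t)\kappa+tZ_1+t^2Z_2,
\]
where $Z_1$ and $Z_2$ are functions of $(a,p,q_0,\kappa)$. We use $(a,p,y_0,q_0,z_0,\kappa)$ as coordinates on the space of solutions, and write $\partial_j=\partial/\partial z_0^j$.

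For each $t$ in an open interval, $\omega$ vanishes on the kernel $\Lambda_t$ of $(dx,dy,dz)$, because $\Theta_L$ vanishes on the fibres. The vectors of $\Lambda_t$ are parameterized by their components $\delta=(\delta p,\delta q_0,\delta\kappa)$, and have the form
\[
P_\delta(t)-\bigl((t^7E_1+t^{11}E_2+t^{15}E_3)\delta\kappa\bigr)^j\partial_j .
\]
Here $P_\delta$ is a polynomial of degree at most $3$, with $P_\delta(0)=\delta$ and with
\[
P_\delta'(0)=-\delta p\cdot\partial_a-\delta q_0\cdot\partial_{y_0}\quad\text{modulo the }\partial_j .
\]
Evaluating $\omega$ on two such vectors gives a polynomial in $t$ that vanishes identically. Its coefficient of $t^{30}$ gives $\omega(\partial_i,\partial_j)=0$. The remaining terms lie in the disjoint ranges of degrees $[0,6]$, $[7,10]$, $[11,14]$ and $[15,18]$. Hence, for $m=1,2,3$ and all $t$,
\begin{equation}\label{blocks}
\omega\bigl((E_m\delta\kappa)^j\partial_j,P_{\tilde\delta}(t)\bigr)=\omega\bigl((E_m\tilde\delta\kappa)^j\partial_j,P_\delta(t)\bigr).
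\end{equation}
Take $m=3$ and $\tilde\delta\kappa=0$, and consider the value and the first derivative at $t=0$. They show that $i_{\partial_j}\omega=M_{ji}\,d\kappa^i$ for some matrix function $M$. At $t=0$, identity \eqref{blocks} now says that $E_1M$, $E_2M$ and $M$ are symmetric. So $M$ commutes with $E_1$ and $E_2$, and is scalar. Thus
\[
i_{\partial_j}\omega=-\gamma\,d\kappa^j,
\]
with $\gamma\ne0$ because $\omega$ is non-degenerate.

The flow of $\partial_j$ preserves each distribution $\Lambda_t$. Therefore the Lie derivative $\mathcal{L}_{\partial_j}\omega=-d\gamma\wedge d\kappa^j$ also vanishes on $\Lambda_t$. Since $d\kappa^1$ and $d\kappa^2$ are independent on $\Lambda_t$, we get $d\gamma=0$ on $\Lambda_t$. For two distinct nearby times the spaces $\Lambda_t$ are complementary. Hence $\gamma$ is constant, and after rescaling $L$ we have $\gamma=1$.

We also have $i_{\partial/\partial z^j}d\Theta_{L_0}=-d\kappa^j$. So $\Delta=L-L_0$ satisfies $i_{\partial/\partial z^j}d\Theta_\Delta=0$. Evaluating this on $\partial/\partial v^i$ and $\partial/\partial x^i$ gives
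\[
\Delta=\Delta_0(t,X,p,q)+\Delta_j(t,X)w^j,\qquad\frac{\partial^2\Delta_0}{\partial z^j\partial p^i}=\frac{\partial\Delta_j}{\partial x^i}.
\]
Consequently, the $x^i$-component of $\cE(\Delta)$ is $V^\alpha\,\partial^2\Delta_0/\partial p^i\partial q^\alpha$ plus a function that does not depend on $w$. By \eqref{source}, $\cE_x(\Delta)=\tau$. We compare the coefficients of $\kappa^j$, and then freeze $t$, $X$ and $q$. This shows that $b_\alpha=\partial\Delta_0/\partial q^\alpha$ solves \eqref{pfaff}, and Lemma \ref{normal} gives i).
\end{proof}

\begin{cor}\label{lewy}
\begin{itemize}
\item[i)] There is a smooth system $\Gamma$ that has no regular Lagrangian on any non-empty open set, although at every point its infinite jet is that of a system with a strongly convex Lagrangian.
\item[ii)] No algorithm decides whether a system, given by rational functions over $\mathbb{Q}$ that are defined at the origin, has a smooth strongly convex Lagrangian near the origin.
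\end{itemize}
\end{cor}

\begin{proof}
i) Lewy \cite{lewy} found a smooth complex function $\varphi$ on $\R^3$ for which
\[
Du:=\bigl(\partial_1+\sqrt{-1}\,\partial_2-2\sqrt{-1}\,(\xi^1+\sqrt{-1}\,\xi^2)\partial_3\bigr)u=\varphi
\]
has no smooth solution on any non-empty open set. Apply Theorem \ref{universal} to the corresponding real system. At each point the equation has a formal solution, since it can be solved for $\partial_1u$. By Borel's lemma there is a smooth $u$ such that $Du$ and $\varphi$ have the same infinite jet at that point. Replacing $\varphi$ by $Du$ gives the required comparison system.

ii) We use a device of Denef and Lipshitz \cite{dl}. For an integer polynomial $P$ in $s$ variables, consider
\[
(1-\xi^1)\cdots(1-\xi^s)\,P(\xi^1\partial_1,\dots,\xi^s\partial_s)\,u=1 .
\]
The Taylor coefficients at $0$ of a smooth solution satisfy $P(m)u_m=1$ for all $m\in\N^s$. Conversely, if $P$ has no zero in $\N^s$, then $\sum\xi^m/P(m)$ converges near $0$ and is a solution. By Theorem \ref{universal}, an algorithm as in ii) would decide whether $P$ has a zero in $\N^s$. This contradicts Matiyasevich's theorem \cite{mat}.
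\end{proof}

\end{document}
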